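\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uu}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CM}{\mathbf{CM}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\eps}{\varepsilon}

\title[Powers of the braided Connes-Moscovici operator]{Powers of the braided Connes-Moscovici operator with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khalkhali and Pourkia attached a paracocyclic object to a braided Hopf algebra with a modular pair. Bartulovi\'c expressed the first $n+1$ powers of its operator $\tau_n$ through operators of lower degree, and gave a sufficient condition for $\tau_n^{n+1}$ to be a twist. We give a closed formula for all powers of $\tau_n$, with the modular pair replaced by an arbitrary module and comodule in an arbitrary module category. We deduce the exact order of $\tau_n$ for a modular pair, a necessary and sufficient condition for twisted cocyclicity, and an extension to module coalgebras. Finally, we compute the periodic cyclic cohomology of braided tensor algebras, and of positive parts of quantum groups at every value of the parameter.
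\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hopf cyclic cohomology goes back to Connes and Moscovici \cite{CM98,CM99}, who built a cocyclic vector space from a Hopf algebra and a modular pair in involution. Hajac, Khalkhali, Rangipour and Sommerh\"auser \cite{HKRS} enlarged the class of coefficients to stable anti-Yetter-Drinfeld modules. Kaygun \cite{Ka} and Kowalzig and Kr\"ahmer \cite{KK} then showed that, apart from cyclicity, no compatibility between action and coaction is needed. Such constructions fit into the monadic framework of B\"ohm and \c{S}tefan \cite{BS}, where Kowalzig, Kr\"ahmer and Slevin \cite{KKS} gave an abstract criterion for (untwisted) cyclicity.

Let now $H$ be a Hopf algebra in a category $\B$ with braiding $c$. Khalkhali and Pourkia \cite{KP} defined a paracocyclic object $\CM_\bullet(H,\delta,\sigma)$ for a modular pair $(\delta,\sigma)$. They treated general coefficients and module coalgebras for symmetric $\B$, and left the non-symmetric case open. Pourkia \cite{P1} weakened symmetry to the triviality of the relevant double braidings. Bartulovi\'c \cite[Theorem 2]{Ba} expressed $\tau_n(\delta,\sigma)^k$, for $2\le k\le n+1$, in terms of $\tau_{n-1}(\eps,u)^{k-1}$. He deduced that $\tau_n^{n+1}=\theta_{H^{\ot n}}$ when $\theta$ is a twist of $\B$ and $(\delta,\sigma)$ is a $\theta$-twisted modular pair in involution. For rigid $\B$, Shapiro \cite{Sh} introduced stable anti-Yetter-Drinfeld modules in suitable $\B$-module categories. He used them to describe the cyclic homology category of the category of $H$-modules, and to define a cohomology of module algebras.

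Our first main result (Theorem \ref{powers}) is a closed formula for every power of $\tau_n$. The coefficient is any object $M$ of any $\B$-module category carrying an action and a coaction of $H$. We assume no compatibility between them, no twist, no duals, and no invertibility of the antipode. For a modular pair this evaluates the recursive formulas of \cite{Ba}, extends them to all exponents, and determines the order of $\tau_n$ (Corollaries \ref{pairs} and \ref{order}). The proof lifts $\tau_n$ to a rotation of $H^{\ot n+1}\ot M$. Such lifts are classical for anti-Yetter-Drinfeld modules in vector spaces \cite{Cr,HKRS}. The point here is that a lift built from a single endomorphism of $H\ot M$ exists for every $M$.

Our second main result (Theorem \ref{criterion}) is that $\tau_n^{n+1}$ is the twist in one degree $n\ge1$ if and only if it is the twist in all degrees, if and only if $M$ is a stable anti-Yetter-Drinfeld module. In particular, the sufficient condition of \cite{Ba} is necessary. For these coefficients we construct a paracocyclic object from any $H$-module coalgebra whose coinvariants exist, and we show that the anti-Yetter-Drinfeld condition cannot be dropped (Theorem \ref{coalgebras}). This settles the case left open in \cite{KP} in the presence of a twist. The notion of twist on a module category, and the idea of taking coefficients there, are due to Shapiro \cite{Sh}; we use none of his results.

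Lastly, we use the formula for $\tau_n^{n+1}$ to compute cohomology (Theorem \ref{HP}). For a semisimple Lie algebra $\mathfrak g$ and every $\zeta\in\C^\times$, roots of unity included, the periodic cyclic cohomology of Lusztig's braided Hopf algebra $U^+_\zeta(\mathfrak g)$ has a basis indexed by the Weyl group. We also treat all braided tensor algebras. To our knowledge, earlier computations in the braided theory \cite{KP,P2} assume $c_{H,H}^2=\id$. The ordinary Hopf algebra $U_q(\mathfrak g)$ is treated in \cite{KS}.

Sections \ref{prelim} and \ref{cyclic} contain preliminaries. The results are stated in Sections \ref{results1} and \ref{results2} and the theorems are proved in Sections \ref{pfpowers}--\ref{pfHP}. The Appendix checks the paracyclic relations for arbitrary coefficients.

\section{Preliminaries on module categories and braided Hopf algebras}\label{prelim}

\subsection{Conventions}
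Throughout, $\B$ is a braided category with unit $\uu$ and braiding $c$, and $\M$ is a left $\B$-module category, whose action is also written $\ot$. The basic case is $\M=\B$. Associativity and unit constraints are suppressed. An object also denotes its identity morphism, $X^n$ means $X^{\ot n}$, and composition binds more tightly than $\ot$. Thus
\[c_{X,Y\ot Z}=(Y\ot c_{X,Z})(c_{X,Y}\ot Z),\qquad c_{X\ot Y,Z}=(c_{X,Z}\ot Y)(X\ot c_{Y,Z}).\]
The \emph{full twist} $\Omega_n\in\End(X^n)$ is the braid given by $\Omega_0=\id_\uu$ and
\[\Omega_n=(X\ot\Omega_{n-1})\,c_{X^{n-1},X}\,c_{X,X^{n-1}}.\]
For $X,V\in\B$, $N\in\M$ and $f\in\End(X\ot N)$, we put
\[r_V(f)=(V\ot f)(c_{X,V}\ot N)\colon X\ot V\ot N\to V\ot X\ot N.\]
This morphism is natural in $V$.

\subsection{Twists}
A \emph{twist} of $\M$ is a natural automorphism $\vartheta$ of $\id_\M$ such that the morphisms $e_{X,N}=\vartheta_{X\ot N}(X\ot\vartheta_N^{-1})$ satisfy
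\begin{equation}\label{e1}
r_Y(e_{X,N})=(c_{Y,X}^{-1}\ot N)\,e_{X,Y\ot N}.
\end{equation}
Equivalently, $(\M,\vartheta^{-1})$ is a stable braided module in the sense of \cite{Sh}. By its definition, $e$ is natural in both variables, and
\begin{equation}\label{e2}
e_{\uu,N}=\id_N,\qquad e_{X\ot Y,N}=e_{X,Y\ot N}(X\ot e_{Y,N}).
\end{equation}
If $\theta$ is a twist of $\B$ in the usual sense, that is, $\theta_{X\ot Y}=c_{Y,X}c_{X,Y}(\theta_X\ot\theta_Y)$, then it is a twist of $\M=\B$, with $e_{X,N}=c_{N,X}c_{X,N}(\theta_X\ot N)$.

\subsection{Hopf algebras and modules}\label{hopf}
We fix a Hopf algebra $(H,m,u,\Delta,\eps,S)$ in $\B$. The antipode need not be invertible. It satisfies $Sm=m(S\ot S)c_{H,H}$, $\Delta S=(S\ot S)c_{H,H}\Delta$ and $\eps S=\eps$.

Modules are left $H$-modules, in $\B$ or in $\M$. The action on $W$ is $\rho_W$, and $\rho_H=m$. Tensor products carry the diagonal action
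\[\rho_{V\ot W}=(\rho_V\ot\rho_W)(H\ot c_{H,V}\ot W)(\Delta\ot V\ot W).\]
For a module $W$ we put
\[\pi_W=\rho_W(S\ot W),\qquad \beta_W=(H\ot\rho_W)(\Delta\ot W).\]
The set $\Hom(H\ot W,W)$ is a monoid for the convolution $a*a'=a(H\ot a')(\Delta\ot W)$, with unit $\eps\ot W$. The antipode axiom says that $\pi_W$ is the inverse of $\rho_W$ in this monoid. Consequently $\beta_W$ is invertible, with $\beta_W^{-1}=(H\ot\pi_W)(\Delta\ot W)$.

A morphism $p\colon W\to Z$ is \emph{invariant} if $p\rho_W=\eps\ot p$. In that case also $p\pi_W=\eps\ot p$. The universal invariant morphism, if it exists, is written $W\to W_H$, and $W_H$ is the object of \emph{coinvariants}.

\section{Coduplicial, paracocyclic, and cocyclic objects}\label{cyclic}

\subsection{Definitions}
A \emph{coduplicial object} is a cosimplicial object $X_\bullet$, with cofaces $\delta_i\colon X_{n-1}\to X_n$ and codegeneracies $\sigma_i\colon X_{n+1}\to X_n$ for $0\le i\le n$, together with endomorphisms $\tau_n$ of $X_n$ such that, for $1\le i\le n$,
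\begin{equation}\label{pcr}
\tau_n\delta_i=\delta_{i-1}\tau_{n-1},\quad \tau_n\delta_0=\delta_n,\quad
\tau_n\sigma_i=\sigma_{i-1}\tau_{n+1},\quad \tau_n\sigma_0=\sigma_n\tau_{n+1}^2 .
\end{equation}
We write $T_n=\tau_n^{n+1}$. The object is \emph{paracocyclic} if all $\tau_n$ are invertible, and \emph{cocyclic} if all $T_n$ are identities. By \eqref{pcr}, $T$ commutes with all cofaces and codegeneracies. Since $\sigma_0\delta_0=\id$, we get
\begin{equation}\label{retract}
T_{n-1}^q=\sigma_0T_n^q\delta_0\qquad(n\ge1,\ q\in\N).
\end{equation}

\subsection{Cyclic cohomology}
In an additive category, put $b=\sum_{i=0}^n(-1)^i\delta_i$ and $b'=b-(-1)^n\delta_n$. Put also $\bar\tau=(-1)^n\tau_n$, $\nu=\sum_{i=0}^n\bar\tau^i$ and $s=\sigma_n\tau_{n+1}$. The usual identities $(1-\bar\tau)b=b'(1-\bar\tau)$, $\nu b'=b\nu$ and $sb'+b's=1$ use only \eqref{pcr}. Hence $B=\nu s(1-\bar\tau)$ satisfies the well-known formula (see \cite{DK,GJ})
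\begin{equation}\label{homotopy}
bB+Bb=1-T.
\end{equation}
We write $HH^*$ for the cohomology of $b$. For a cocyclic vector space there is Connes' exact sequence \cite{Lo}
\[\cdots\to HC^{n-2}\xrightarrow{P}HC^n\xrightarrow{I}HH^n\xrightarrow{\partial}HC^{n-1}\xrightarrow{P}HC^{n+1}\to\cdots,\]
where $I\partial$ is induced by $B$. Periodic cyclic cohomology is $HP^i=\varinjlim_j HC^{i+2j}$, the limit being taken along $P$. If $HH^*$ is concentrated in degree $\ell$, the sequence gives $HP^\ell\cong HH^\ell$ and $HP^{\ell+1}=0$.

The next lemma is in the spirit of Goodwillie's argument for derivations \cite{Go}.

\begin{lem}\label{deform}
Let $X_\bullet$ be a coduplicial object in free $\C[v^{\pm1}]$-modules with $T=v^d$, where $d\neq0$. Let $\zeta\in\C^\times$ satisfy $\zeta^d=1$. Then the specialization of $X_\bullet$ at $v=\zeta$ is cocyclic and has $P=0$. In particular its periodic cyclic cohomology vanishes.
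\end{lem}

\begin{proof}
Choose bases, and differentiate $b^2=0$ and \eqref{homotopy} at $v=\zeta$:
\[b\dot b+\dot bb=0,\qquad \dot bB+B\dot b+b\dot B+\dot Bb=-d\zeta^{d-1}.\]
So $\dot b$ acts on $HH^*$, and there $\dot bB+B\dot b$ is a nonzero scalar. Hence the complex $(HH^*,B)$ is exact.

The map $I$ is injective on $HC^0$ and $HC^1$. Suppose it is injective on $HC^n$, and let $x\in HC^n$. Then $BIx=I\partial Ix=0$, so $Ix=By=I\partial y$ for some $y$. Thus $x=\partial y$ and $Px=0$. Therefore $I$ is injective on $HC^{n+2}$, and we conclude by induction.
\end{proof}

\section{Coefficients and the braided Connes-Moscovici construction}\label{results1}

\subsection{Coefficients}\label{coeff}
A \emph{coefficient} is an object $M\in\M$ with an action $\rho_M$ and a left coaction $\lambda\colon M\to H\ot M$. No compatibility is required. Let $\CM_n(H,M)=H^n\ot M$, with the cosimplicial structure of the cobar construction:
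\begin{gather*}
\delta_0=u\ot H^{n-1}\ot M,\qquad \delta_n=H^{n-1}\ot\lambda,\\
\delta_i=H^{i-1}\ot\Delta\ot H^{n-1-i}\ot M\quad(0<i<n),\qquad
\sigma_i=H^i\ot\eps\ot H^{n-i}\ot M.
\end{gather*}
For $n\ge0$, define
\[\tau_n=\pi_{H^n\ot M}\,(H^n\ot\lambda).\]
Here $H^n\ot\lambda$ takes values in $H\ot(H^n\ot M)$. We check in the Appendix that $\CM_\bullet(H,M)$ is coduplicial. For modules over a ring this is the object of \cite{KK}, with the right action turned into a left one.

A \emph{modular pair} consists of an algebra morphism $\delta\colon H\to\uu$ and a coalgebra morphism $\sigma\colon\uu\to H$ with $\delta\sigma=\id_\uu$. It gives the coefficient $M=\uu$ in $\M=\B$, with $\rho_M=\delta S$ and $\lambda=\sigma$. Let $\tilde S=(\delta\ot S)\Delta$ be the twisted antipode. Since $\delta S^2=\delta$, anti-comultiplicativity of $S$ gives
\begin{equation}\label{twisted}
\beta_MS=\tilde S,\qquad \pi_{V\ot M}=\rho_V(\tilde S\ot V).
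\end{equation}
Thus $\tau_0=\id_\uu$ and $\tau_n=\rho_{H^n}(\tilde S\ot H^{n-1}\ot\sigma)$ for $n\ge1$. So we recover the object $\CM_\bullet(H,\delta,\sigma)$ of \cite{KP,Ba}.

\subsection{Powers of the paracocyclic operators}
For a coefficient $M$, define
\[\Lambda=\tau_1\beta_M(S\ot M)=\pi_{H\ot M}(H\ot\lambda\rho_M)(\Delta S\ot M)\in\End(H\ot M).\]
Define $\Lambda_j\in\End(H^j\ot M)$ by $\Lambda_0=\id_M$ and
\[\Lambda_j=D_{j,j}\cdots D_{j,1},\qquad D_{j,i}=H^{i-1}\ot\big((c_{H^{j-i},H}\ot M)\,r_{H^{j-i}}(\Lambda)\big).\]
In $D_{j,i}$, the $i$-th strand crosses the strands to its right, meets $M$ through $\Lambda$, and returns to its place by positive crossings.

\begin{thm}\label{powers}
Let $M$ be any coefficient.
\begin{enumerate}
\item[(a)] For all $0\le j\le n$ and $q\in\N$,
\begin{equation}\label{main}
\tau_n^{\,q(n+1)+j+1}=\pi_{H^n\ot M}\,(H^{n+1-j}\ot\Lambda_j)\,(c_{H^j,H^{n+1-j}}\ot M)\,\Lambda_{n+1}^q\,(H^n\ot\lambda).
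\end{equation}
\item[(b)] The object $\CM_\bullet(H,M)$ is paracocyclic if and only if $\tau_1$ is invertible. If $\tau_1$ and $S$ are invertible, then \eqref{main} holds for all $q\in\Z$.
\end{enumerate}
\end{thm}

The proof is in Section \ref{pfpowers}. We first specialize the theorem to the setting of \cite{Ba}.

\begin{cor}\label{pairs}
Let $(\delta,\sigma)$ be a modular pair and put $\phi=\tau_1^2$. Then $\Lambda=m(\tilde S^2\ot\sigma)$ and $\phi=m(S\sigma\ot\Lambda)$. For $1\le k\le n$ and $q\in\N$,
\begin{align*}
\tau_n^k&=\rho_{H^n}\big(\tilde S\ot H^{n-k}\ot\sigma\ot\Omega_{k-1}\Lambda^{\ot k-1}\big)\,c_{H^{k-1},H^{n+1-k}},\\
\tau_n^{q(n+1)}&=\Omega_n^q\,(\phi^q)^{\ot n}.
\end{align*}
If $S$ is invertible, the second formula holds for all $q\in\Z$.
\end{cor}

\begin{proof}
By \eqref{twisted}, $\Lambda=\tau_1\tilde S=m(\tilde S^2\ot\sigma)$. As $\Lambda$ is an endomorphism of $H$, it slides through the crossings, and $\Lambda_j=\Omega_j\Lambda^{\ot j}$. The first formula is now \eqref{main} with $q=0$ and $j=k-1$.

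For $j=n$ we get $T_n=\rho_{H^n}(\tilde S\sigma\ot\Omega_n\Lambda^{\ot n})$. Since $\delta\sigma=\id_\uu$, we have $\tilde S\sigma=S\sigma$. This is a coalgebra morphism, so it acts on each factor separately. Hence $T_n=\Omega_n\,(m(S\sigma\ot\Lambda))^{\ot n}$. The case $n=1$ identifies $\phi$. Finally, $\Omega_n$ commutes with $\phi^{\ot n}$, and $\phi$ is invertible if $S$ is.
\end{proof}

\begin{cor}\label{order}
Let $(\delta,\sigma)$ be a modular pair, let $n\ge2$, and assume $u\eps\ne\id_H$. For $k\ge1$, we have $\tau_n^k=\id$ if and only if $k=q(n+1)$ with $\phi^q=\id_H$ and $\Omega_n^q=\id_{H^n}$. Thus the order of $\tau_n$, finite or infinite, is
\[(n+1)\operatorname{lcm}(\operatorname{ord}\phi,\operatorname{ord}\Omega_n).\]
\end{cor}

\begin{proof}
Suppose that $\tau_n^k=\id$ with $k=q(n+1)+j$ and $1\le j\le n$. By \eqref{pcr},
\[\delta_j=\tau_n^k\delta_j=\delta_0\,T_{n-1}^q\tau_{n-1}^j.\]
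Compose on the left with $H\ot\eps^{\ot n-1}$ and on the right with $H\ot u^{\ot n-2}$. The left-hand side becomes $\id_H$, and the right-hand side becomes $uf$ for some $f\colon H\to\uu$. Applying $\eps$ gives $f=\eps$, a contradiction.

So $k=q(n+1)$. By \eqref{retract}, $T_n^q=\id$ implies $\phi^q=T_1^q=\id$. Corollary \ref{pairs} gives the rest.
\end{proof}

In particular, $\CM_\bullet(H,\delta,\sigma)$ is cocyclic if and only if $\phi=\id_H$ and $c_{H,H}^2=\id$. Sufficiency was observed in \cite{P1}.

\subsection{Twisted cocyclicity}
Let $\vartheta$ be a twist of $\M$ and $M$ a coefficient. For a module $X$ in $\B$, put $\bar\rho_X=\rho_Xc_{H,X}^{-1}\colon X\ot H\to X$ and
\[K_X=(\bar\rho_X\ot M)(X\ot\lambda),\qquad E_X=K_X\,e_{X,M}.\]
These endomorphisms of $X\ot M$ are natural for $H$-linear morphisms, and $E_\uu=\id_M$. We call $M$ an \emph{anti-Yetter-Drinfeld module} if $\Lambda=E_H$, and \emph{stable} if $\tau_0=\vartheta_M$.

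For vector spaces with the trivial twist and invertible $S$, the first condition is the classical one,
\[\lambda(hx)=h_{(1)}x_{(-1)}S^{-1}(h_{(3)})\ot h_{(2)}x_{(0)}.\]
For a modular pair and a twist $\theta$ of $\B$, stability is automatic and the first condition reads $m(\tilde S^2\ot\sigma)=m(\sigma\ot\theta_H)$. This is equivalent to $\phi=\theta_H$, which is the $\theta$-twisted involution condition of \cite{Ba}.

\begin{thm}\label{criterion}
For any coefficient $M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\tau_n^{n+1}=\vartheta_{H^n\ot M}$ for some $n\ge1$;
\item[(ii)] $\tau_n^{n+1}=\vartheta_{H^n\ot M}$ for all $n\ge0$;
\item[(iii)] $M$ is a stable anti-Yetter-Drinfeld module.
\end{enumerate}
The same equivalences hold with the word ``stable'' omitted and with $\vartheta_{H^n\ot M}$ replaced by $(H^n\ot\tau_0)\,e_{H^n,M}$.
\end{thm}

The proof is in Section \ref{pfcriterion}.

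\begin{cor}
Let $M$ be a stable anti-Yetter-Drinfeld module.
\begin{enumerate}
\item[(a)] If $\M$ is linear and $\vartheta_N=\id_N$, then $\Hom(N,\CM_\bullet(H,M))$ is a cocyclic module and $\Hom(\CM_\bullet(H,M),N)$ is a cyclic module.
\item[(b)] If $\M$ is abelian, then $\vartheta$ is the identity on every cohomology object of the complex $(\CM_\bullet(H,M),b)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{criterion}, $T=\vartheta$. Both parts follow from the naturality of $\vartheta$, using \eqref{homotopy} for (b).
\end{proof}

\begin{rmk}
Such coefficients may exist when no twisted modular pair in involution does. Take $\Z$-graded vector spaces, with braiding $\zeta^{ij}$ times the flip and twist $\theta_i=\zeta^{i^2+i}$, where $\zeta^2\ne1$. Let $H=\C[x]$, with $x$ primitive of degree $1$. The only modular pair is $(\eps,u)$. It is not in involution, since $S^2=\zeta^{i^2-i}$ in degree $i$. However, the line $M$ in degree $-1$, with trivial action and coaction, has $\Lambda=S^2\ot M=e_{H,M}=E_H$ and $\tau_0=\id=\theta_M$.
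\end{rmk}

\section{Module coalgebras and periodic cyclic cohomology}\label{results2}

\subsection{Paracocyclic objects associated with module coalgebras}
Let $\vartheta$ be a twist of $\M$ and $M$ a coefficient. Let $(C,\Delta_C,\eps_C)$ be a coalgebra in the category of $H$-modules in $\B$. On the objects $C^{n+1}\ot M$, define
\begin{gather*}
t_n=r_{C^n}(E_C),\qquad \sigma_i=C^{i+1}\ot\eps_C\ot C^{n-i}\ot M\quad(0\le i\le n),\\
\delta_i=C^i\ot\Delta_C\ot C^{n-1-i}\ot M\quad(0\le i<n),\qquad \delta_n=t_n\delta_0 .
\end{gather*}

\begin{thm}\label{coalgebras}
\leavevmode
\begin{enumerate}
\item[(a)] Let $M$ be an anti-Yetter-Drinfeld module, and assume that the coinvariants $(C^{n+1}\ot M)_H$ exist. The morphisms above descend to them and define a coduplicial object. If $M$ is stable, this object is paracocyclic and $t_n^{n+1}=\vartheta$ on it.
\item[(b)] For $C=H$, the coinvariants always exist, and the object of \textup{(a)} is $\CM_\bullet(H,M)$.
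\item[(c)] Conversely, if $M$ is a coefficient for which $t_1$ descends to the coinvariants when $C=H$, then $M$ is an anti-Yetter-Drinfeld module.
\end{enumerate}
\end{thm}

The proof is in Section \ref{pfcoalgebras}.

\subsection{Two computations}
Suppose that the objects of $\B$ are complex vector spaces with extra structure, and take the modular pair $(\eps,u)$. As in \cite{KP,KK}, we define $HP^*(H)$ from the cocyclic vector space $\ker(1-T)\subset\CM_\bullet(H,\eps,u)$. If $H$ is graded, this space splits according to the total degree, which we call the \emph{weight}.

Let $\mathfrak g$ be a complex semisimple Lie algebra, with positive roots $\Phi^+$, root lattice $Q$ and Weyl group $\mathcal W$. Let $\varrho$ be half the sum of the positive roots. Normalize the invariant form so that short roots have square length $2$. Lusztig's divided power form $U_v^+(\mathfrak g)$ is a Hopf algebra in $Q$-graded $\C[v^{\pm1}]$-modules, with braiding $v^{(\alpha,\alpha')}$ times the flip and primitive Chevalley generators \cite[Chapter 1]{Lu}. Its weight spaces are free of finite rank. Let $U^+_\zeta(\mathfrak g)$ be its specialization at $v=\zeta$.

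\begin{thm}\label{HP}
\leavevmode
\begin{enumerate}
\item[(a)] Let $V$ be a Yetter-Drinfeld module over a complex Hopf algebra with bijective antipode. Let $H=\bigoplus_{N\ge0}V^N$ be its braided tensor algebra, with $V$ primitive. Then $HP^0(H)\cong\C$ and $HP^1(H)\cong V$.
\item[(b)] For every $\zeta\in\C^\times$ and $i\in\{0,1\}$,
\[HP^i\big(U^+_\zeta(\mathfrak g)\big)\cong\bigoplus_{w\in\mathcal W,\ \ell(w)\equiv i\ (2)}\C_{\varrho-w\varrho},\]
where $\C_\alpha$ is a line of weight $\alpha$.
\end{enumerate}
\end{thm}

The proof is in Section \ref{pfHP}. At $\zeta=1$, part (b) is the Connes-Moscovici computation for enveloping algebras \cite{CM98}, combined with Kostant's theorem on the homology of the nilradical \cite{Ko}. In both examples, the cocyclic module $\Hom(\uu,\CM_\bullet)$ of \cite{Ba}, formed in graded objects, sees only the weight $0$.

\section{Proof of Theorem \ref*{powers}}\label{pfpowers}

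We show that $\tau_n$ is induced on coinvariants by the rotation
\[R_n=r_{H^n}(\Lambda)\in\End(H^{n+1}\ot M),\]
and then compute the powers of $R_n$.

\subsection{Preliminary facts}
The first lemma collects braided versions of standard facts about Hopf modules.

\begin{lem}\label{inv}
Let $V$ be a module in $\B$ and $W$ a module in $\M$.
\begin{enumerate}
\item[(a)] $\pi_{V\ot W}=(V\ot\pi_W)(c_{H,V}\beta_V^{-1}\ot W)$.
\item[(b)] If $p\colon V\ot W\to Z$ is invariant, then $p(\rho_V\ot W)=p(V\ot\pi_W)(c_{H,V}\ot W)$.
\item[(c)] The morphism $\pi_W\colon H\ot W\to W$ is invariant and $\pi_W(u\ot W)=\id_W$. Every invariant $p\colon H\ot W\to Z$ satisfies $p=p(u\ot W)\pi_W$. Thus $\pi_W$ identifies $(H\ot W)_H$ with $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $a=\rho_V\ot W$ and $a'=(V\ot\rho_W)(c_{H,V}\ot W)$ are actions on $V\ot W$, and $\rho_{V\ot W}=a*a'$. Their convolution inverses are
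\[a^{-1}=\pi_V\ot W,\qquad a'^{-1}=(V\ot\pi_W)(c_{H,V}\ot W).\]
Part (a) is the equality $\pi_{V\ot W}=a'^{-1}*a^{-1}$. For (b), write $a=\rho_{V\ot W}*a'^{-1}$. Then
\[pa=(\eps\ot pa'^{-1})(\Delta\ot V\ot W)=pa'^{-1}.\]

For (c), the bialgebra axiom gives $\beta_W(m\ot W)=\rho_{H\ot W}(H\ot\beta_W)$. So $\beta_W$ is an isomorphism from the free module $(H\ot W,m\ot W)$ to the diagonal one. The morphism $\eps\ot W$ is invariant on the free module, so $\pi_W=(\eps\ot W)\beta_W^{-1}$ is invariant on the diagonal one. Clearly $\pi_W(u\ot W)=\id_W$. Finally, take $V=H$ in (b) and compose on the right with $H\ot u\ot W$. This gives $p=p(u\ot W)\pi_W$.
\end{proof}

For $f\in\End(X\ot M)$ and $g\in\End(Y\ot M)$, put
\[f\diamond g=r_X(g)\,r_Y(f)\in\End(X\ot Y\ot M).\]
By definition, $\Lambda_j=(H\ot\Lambda_{j-1})D_{j,1}=\Lambda\diamond\Lambda_{j-1}$.

\begin{lem}\label{rot}
For all $V\in\B$, we have $r_V(f\diamond g)=r_{V\ot X}(g)\,r_{Y\ot V}(f)$.
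\end{lem}

\begin{proof}
Use $c_{Y,V\ot X}=(V\ot c_{Y,X})(c_{Y,V}\ot X)$ and move $c_{Y,V}$ past $f$. The right-hand side becomes
\[\big(V\ot r_X(g)(Y\ot f)\big)\,\big((c_{Y,V}\ot X)\,c_{X,Y\ot V}\ot M\big).\]
By naturality and the hexagon identities,
\[(c_{Y,V}\ot X)\,c_{X,Y\ot V}=c_{X,V\ot Y}(X\ot c_{Y,V})=(V\ot c_{X,Y})\,c_{X\ot Y,V}.\]
Substituting gives $r_V(f\diamond g)$.
\end{proof}

\begin{lem}\label{lift}
Let $V$ be a module in $\B$ and let $p\colon V\ot H\ot M\to Z$ be invariant. Then
\[p\,(V\ot\lambda)\,\pi_{V\ot M}=p\,r_V(\Lambda).\]
\end{lem}

\begin{proof}
We have
\begin{align*}
p(V\ot\lambda)\rho_{V\ot M}
&\overset{(i)}{=}p\,(\rho_V\ot\lambda\rho_M)(H\ot c_{H,V}\ot M)(\Delta\ot V\ot M)\\
&\overset{(ii)}{=}p\,(V\ot\pi_{H\ot M})(c_{H,V}\ot\lambda\rho_M)(H\ot c_{H,V}\ot M)(\Delta\ot V\ot M)\\
&\overset{(iii)}{=}p\,\big(V\ot\pi_{H\ot M}(H\ot\lambda\rho_M)(\Delta\ot M)\big)(c_{H,V}\ot M).
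\end{align*}
Step $(i)$ is the definition of the diagonal action. Step $(ii)$ is Lemma \ref{inv}(b) with $W=H\ot M$. In step $(iii)$ the two crossings form $c_{H\ot H,V}$, through which $\Delta$ slides. Now compose on the right with $S\ot V\ot M$.
\end{proof}

\subsection{Proof of part (a)}
Write $\pi=\pi_{H^n\ot M}$, which is invariant by Lemma \ref{inv}(c). Lemma \ref{lift} with $V=H^n$ and $p=\pi$ gives
\begin{equation}\label{intertwine}
\tau_n\pi=\pi R_n .
\end{equation}
Hence, for $k\ge1$,
\begin{equation}\label{kth}
\tau_n^k=\tau_n^{k-1}\pi(H^n\ot\lambda)=\pi R_n^{k-1}(H^n\ot\lambda).
\end{equation}
By Lemma \ref{rot}, $r_{H^{n+1-j}}(\Lambda_j)=r_{H^{n+2-j}}(\Lambda_{j-1})\,R_n$ for $1\le j\le n+1$. By induction,
\[R_n^j=r_{H^{n+1-j}}(\Lambda_j)\qquad(0\le j\le n+1).\]
In particular $R_n^{n+1}=\Lambda_{n+1}$. Taking $k-1=q(n+1)+j$ in \eqref{kth} proves \eqref{main}.

\subsection{Proof of part (b)}
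Let $n\ge1$. Lemma \ref{inv}(a) with $V=H^{n-1}$ and $W=H\ot M$ gives
\[\tau_n=(V\ot\tau_1)(c_{H,V}\beta_V^{-1}\ot M).\]
So if $\tau_1$ is invertible, then $\tau_n$ is invertible for all $n\ge1$. Moreover $\sigma_0T_1^{-1}\delta_0$ is then inverse to $T_0=\tau_0$, since $T$ commutes with $\sigma_0$ and $\delta_0$.

If $S$ is also invertible, then so are $\Lambda=\tau_1\beta_M(S\ot M)$ and $R_n$. In that case \eqref{intertwine} implies \eqref{kth} for all $k\in\Z$. \qed

\section{Proof of Theorem \ref*{criterion}}\label{pfcriterion}

\subsection{Preliminary facts}
Let $X$ be a module in $\B$ and $W$ a module in $\B$ or $\M$. Naturality and the hexagon identities give
\[(H\ot c_{H,X})(\Delta\ot X)c_{H,X}^{-1}=(c_{H,X}^{-1}\ot H)(X\ot\Delta).\]
Therefore
\begin{equation}\label{bar}
\rho_{X\ot W}(c_{H,X}^{-1}\ot W)=(\bar\rho_X\ot W)(X\ot\beta_W).
\end{equation}

\begin{lem}\label{mult}
For modules $X,Y$ in $\B$, we have $E_{X\ot Y}=E_X\diamond E_Y$.
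\end{lem}

\begin{proof}
By \eqref{bar}, and by sliding $\Delta$ through $c_{H,Y}^{-1}$,
\begin{align*}
\bar\rho_{X\ot Y}&=(\bar\rho_X\ot Y)(X\ot\beta_Yc_{H,Y}^{-1})\\
&=(\bar\rho_X\ot\bar\rho_Y)(X\ot c_{H,Y}^{-1}\ot H)(X\ot Y\ot\Delta).
\end{align*}
Naturality and the hexagon identities also give
\[c_{X,Y}^{-1}(Y\ot\bar\rho_X)(c_{X,Y}\ot H)=(\bar\rho_X\ot Y)(X\ot c_{H,Y}^{-1}).\]
Together with the coassociativity of $\lambda$, these two formulas yield
\begin{equation}\label{K}
K_{X\ot Y}=(X\ot K_Y)(c_{X,Y}^{-1}\ot M)(Y\ot K_X)(c_{X,Y}\ot M).
\end{equation}
Now
\begin{align*}
E_X\diamond E_Y
&\overset{(i)}{=}(X\ot K_Y)(c_{X,Y}^{-1}\ot M)\,e_{Y,X\ot M}\,(Y\ot K_Xe_{X,M})(c_{X,Y}\ot M)\\
&\overset{(ii)}{=}(X\ot K_Y)(c_{X,Y}^{-1}\ot M)(Y\ot K_X)\,e_{Y\ot X,M}\,(c_{X,Y}\ot M)\\
&\overset{(iii)}{=}K_{X\ot Y}\,e_{X\ot Y,M}.
\end{align*}
Step $(i)$ is \eqref{e1}. Step $(ii)$ uses naturality of $e$ in its second variable and \eqref{e2}. Step $(iii)$ uses naturality of $e$ in its first variable and \eqref{K}.
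\end{proof}

For a module $X$ in $\B$, the morphism $\kappa=(c_{X,H}\ot M)(X\ot\lambda)$ is a left coaction of $H$ on $X\ot M$. For $f\in\End(X\ot M)$, put
\[f^\flat=\pi_{X\ot M}(H\ot f)\kappa .\]
Formula \eqref{main} with $q=0$ and $j=n$ says that
\begin{equation}\label{flat}
T_n=\Lambda_n^\flat .
\end{equation}

\begin{lem}\label{bij}
The map $f\mapsto f^\flat$ is a bijection of $\End(X\ot M)$, and
\[E_X^\flat=(X\ot\tau_0)\,e_{X,M}.\]
\end{lem}

\begin{proof}
Since $\kappa$ is a coaction, the rule $a\cdot f=a(H\ot f)\kappa$ is an action of the convolution monoid of Section \ref{hopf} on $\End(X\ot M)$. So $f\mapsto f^\flat$ is bijective, with inverse $f\mapsto\rho_{X\ot M}\cdot f$.

By \eqref{e1} and naturality of $e$,
\[(H\ot e_{X,M})\kappa=(c_{H,X}^{-1}\ot M)\,e_{X,H\ot M}(X\ot\lambda)=(c_{H,X}^{-1}\ot M)(X\ot\lambda)\,e_{X,M}.\]
Since $\tau_0=\pi_M\lambda$ and $\lambda$ is coassociative, we have $(H\ot\tau_0)\lambda=\beta_M^{-1}\lambda$. Using \eqref{bar}, we obtain
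\[\rho_{X\ot M}\cdot\big((X\ot\tau_0)e_{X,M}\big)=(\bar\rho_X\ot M)(X\ot\beta_M\beta_M^{-1}\lambda)\,e_{X,M}=E_X.\qedhere\]
\end{proof}

\subsection{End of the proof}
Put $F_n=(H^n\ot\tau_0)e_{H^n,M}$. If $\Lambda=E_H$, then $\Lambda_n=E_{H^n}$ by Lemma \ref{mult}. Hence $T_n=F_n$ for all $n$, by \eqref{flat} and Lemma \ref{bij}.

Conversely, suppose $T_n=F_n$ for some $n\ge1$. Naturality of $e$ gives $\sigma_0F_j\delta_0=F_{j-1}$ for all $j\ge1$, so $T_1=F_1$ by \eqref{retract}. This says that $\Lambda^\flat=E_H^\flat$, whence $\Lambda=E_H$. The last assertion of the theorem is proved.

If $M$ is stable, then $F_n=\vartheta_{H^n\ot M}$, so (iii) implies (ii). Trivially (ii) implies (i). If (i) holds, then \eqref{retract} and naturality of $\vartheta$ give $\tau_0=T_0=\vartheta_M$. So $M$ is stable and $T_n=F_n$, and (iii) follows. \qed

\section{Proof of Theorem \ref*{coalgebras}}\label{pfcoalgebras}

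\subsection{The relations before taking coinvariants}
Here $M$ is any coefficient. Lemmas \ref{rot} and \ref{mult} give
\[t_n^j=r_{C^{n+1-j}}(E_{C^j})\qquad(0\le j\le n+1).\]
Naturality of $r_V(E_C)$ in $V$ gives $t_n\delta_i=\delta_{i-1}t_{n-1}$ for $1\le i<n$, and $t_n\sigma_i=\sigma_{i-1}t_{n+1}$ for $1\le i\le n$. Naturality of $E$ for the $H$-linear morphisms $\Delta_C$ and $\eps_C$ gives
\begin{equation}\label{last}
t_n^2\delta_0=\delta_{n-1}t_{n-1},\qquad \sigma_nt_{n+1}=\eps_C\ot C^{n+1}\ot M .
\end{equation}
The first equality is $t_n\delta_n=\delta_{n-1}t_{n-1}$. The second, with naturality in $V$, gives $\sigma_nt_{n+1}^2=t_n\sigma_0$. So \eqref{pcr} holds.

The cosimplicial relations that do not involve a last coface are the coalgebra axioms. The others follow from them, \eqref{pcr} and \eqref{last}. Namely, $\sigma_n\delta_{n+1}=\sigma_nt_{n+1}\delta_0=\id$, and for $i<n$,
\begin{align*}
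\delta_{n+1}\delta_i&=t_{n+1}\delta_{i+1}\delta_0=\delta_it_n\delta_0=\delta_i\delta_n,\\
\delta_{n+1}\delta_n&=t_{n+1}^2\delta_1\delta_0=t_{n+1}^2\delta_0\delta_0=\delta_nt_n\delta_0=\delta_n\delta_n,\\
\sigma_i\delta_{n+1}&=t_n\sigma_{i+1}\delta_0=t_n\delta_0\sigma_i=\delta_n\sigma_i .
\end{align*}

\subsection{Descent to coinvariants}

\begin{lem}\label{descent}
Let $M$ be an anti-Yetter-Drinfeld module and let $X,V$ be modules in $\B$. If $p\colon V\ot X\ot M\to Z$ is invariant, then so is $p\,r_V(E_X)$.
\end{lem}

\begin{proof}
Call $X$ \emph{good} if the statement holds for all $V$ and $p$. The module $H$ is good by Lemma \ref{lift}, because $E_H=\Lambda$ and $\pi_{V\ot M}$ is invariant. A tensor product of good modules is good by Lemmas \ref{rot} and \ref{mult}.

Next let $A$ be a trivial module, and put $W=V\ot M$. Then $K_A=\id$, and \eqref{e1} gives
\[p\,r_V(E_A)=p'e_{A,W},\qquad\text{where } p'=p(c_{V,A}^{-1}\ot M).\]
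Since $A$ is trivial, $c_{V,A}$ is $H$-linear, so $p'$ is invariant. Also $\rho_{A\ot W}=(A\ot\rho_W)(c_{H,A}\ot W)$, so the invariance of $p'$ is equivalent to
\[p'(A\ot\rho_W)=p'(A\ot\eps\ot W).\]
Compose on the right with $e_{A,H\ot W}$. By naturality of $e$, the same equation holds for $p'e_{A,W}$. So $A$ is good.

Finally let $X$ be any module, and let $A$ be the object $X$ with the trivial action. Then $H\ot A$ is good, and $\rho_X\colon H\ot A\to X$ is $H$-linear. By naturality of $E$,
\[p\,r_V(E_X)(\rho_X\ot V\ot M)=p(V\ot\rho_X\ot M)\,r_V(E_{H\ot A}),\]
and this morphism is invariant. As $\rho_X\ot V\ot M$ is $H$-linear and has a section in $\M$, it follows that $p\,r_V(E_X)$ is invariant.
\end{proof}

\subsection{End of the proof}
(a) The codegeneracies and the cofaces $\delta_i$ with $i<n$ are $H$-linear, so they descend. By Lemma \ref{descent}, $t_n$ descends, and hence so does $\delta_n$. Let $X=C^{n+1}$ and let $p$ be the projection onto $(X\ot M)_H$. Invariance of $p$ gives $pf^\flat=(\eps\ot pf)\kappa=pf$ for every $f$. By Lemma \ref{bij},
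\[p\,t_n^{n+1}=pE_X=p(X\ot\tau_0)e_{X,M}.\]
For stable $M$ this equals $p\vartheta=\vartheta p$.

(b) By Lemma \ref{inv}(c), $\pi_{H^n\ot M}$ identifies the coinvariants with $H^n\ot M$. Since $t_n=R_n$, it induces $\tau_n$ by \eqref{intertwine}. The codegeneracies and the cofaces with $i<n$ correspond by \eqref{extra} in the Appendix. The last cofaces then correspond by \eqref{pcr}.

(c) Put $\pi=\pi_{H\ot M}$ and suppose that $\pi t_1$ is invariant. Naturality of $e$ gives $E_H(u\ot M)=\lambda$. By Lemma \ref{inv}(c) and \eqref{intertwine},
\[\pi\,r_H(E_H)=\pi t_1(u\ot H\ot M)\pi=\pi(H\ot\lambda)\pi=\tau_1\pi=\pi\,r_H(\Lambda).\]
For every $f\in\End(H\ot M)$ we have $\pi\,r_H(f)(H\ot u\ot M)=\pi(u\ot f)=f$. Hence $E_H=\Lambda$. \qed

\section{Proof of Theorem \ref*{HP}}\label{pfHP}

\subsection{Preliminary facts}
For the pair $(\eps,u)$, Corollary \ref{pairs} gives $T_n=\Omega_n(S^2)^{\ot n}$. Suppose that $H$ is generated by a primitive subobject $V$. Then $S^2$ is the identity on $V$, and $S^2m=m(S^2\ot S^2)c_{H,H}^2$. The full twists on powers of $V$ satisfy
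\[\Omega_{i+j}=(\Omega_i\ot\Omega_j)\,c_{V^j,V^i}\,c_{V^i,V^j}.\]
So $S^2$ is induced on the image of $V^j$ by $\Omega_j$. By the same identity, $T_n$ is induced on the image of $V^{j_1}\ot\dots\ot V^{j_n}$ by the full twist of $V^{j_1+\dots+j_n}$.

\subsection{Proof of part (a)}
In weights $0$ and $1$ we have $T=\id$. The normalized complexes are $\C$ in degree $0$ and $V$ in degree $1$, respectively. These weights therefore contribute $\C$ to $HP^0$ and $V$ to $HP^1$.

Let $N\ge2$. Extend scalars to $\C[v^{\pm1}]$, and multiply the braiding of homogeneous objects of degrees $i$ and $j$ by $v^{ij}$. The tensor algebra of $V$, placed in degree $1$, is a Hopf algebra in the resulting braided category. In weight $N$, each $\CM_n$ is a direct sum of copies of $V^N[v^{\pm1}]$. On each copy $T=v^{N(N-1)}\Omega_N$, where $\Omega_N$ is the undeformed full twist.

The kernel of $T-v^{N(N-1)}$ is a coduplicial subobject. In each degree it is a direct sum of copies of $\ker(1-\Omega_N)[v^{\pm1}]$. So it is free, and it specializes at $v=1$ to the weight $N$ part of $\ker(1-T)$. By Lemma \ref{deform}, this part has $HP^*=0$.

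\subsection{Proof of part (b)}
Over $\C(v)$, the algebra $U_v^+(\mathfrak g)$ is generated by primitive elements whose weights are the simple roots $\alpha_i$. On a tensor product of generators of weights $\alpha_{i_1},\dots,\alpha_{i_N}$ with sum $\alpha$, the full twist is $v^{d(\alpha)}$, where
\[d(\alpha)=\sum_{j\ne k}(\alpha_{i_j},\alpha_{i_k})=(\alpha,\alpha)-2(\varrho,\alpha)=|\varrho-\alpha|^2-|\varrho|^2 .\]
So $T=v^{d(\alpha)}$ in weight $\alpha$. If $\zeta^{d(\alpha)}\ne1$, this weight does not occur in $\ker(1-T)$. If $\zeta^{d(\alpha)}=1$ and $d(\alpha)\ne0$, it has $HP^*=0$ by Lemma \ref{deform}. It remains to treat the weights with $d(\alpha)=0$.

Let $G$ be the graded dual algebra of the coalgebra $U^+_\zeta(\mathfrak g)$. The cobar complex in weight $\alpha$ is dual to the bar complex of $G$ in that weight. So its cohomology is $\mathrm{Ext}^*_G(\C,\C)_\alpha$. We use two known results.

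The first is the dual Levendorskii-Soibelman formula (\cite[Theorem 4.27]{Ki}; see also \cite[Section 7.2]{GLS}). It holds over Laurent polynomials, and hence at every $\zeta$. There are an ordering $\gamma_1,\dots,\gamma_L$ of $\Phi^+$ and elements $x_j\in G$ of weight $\gamma_j$ whose ordered monomials form a basis of $G$. For $j<k$, the product $x_kx_j$ equals a power of $\zeta$ times $x_jx_k$, plus a combination of monomials in $x_{j+1},\dots,x_{k-1}$.

The second is due to Kostant \cite[Section 5]{Ko}. Let $\Psi\subset\Phi^+$ have sum $\alpha$. Then $d(\alpha)=0$ if and only if $\alpha=\varrho-w\varrho$ for some $w\in\mathcal W$. For each $w$ there is exactly one subset with sum $\varrho-w\varrho$, and it has $\ell(w)$ elements.

Filter $G$ by giving $x_j$ the degree $\mathrm{ht}(\gamma_j)J^j$, where the integer $J$ exceeds twice the largest height of a root. A monomial in $x_{j+1},\dots,x_{k-1}$ of weight $\gamma_j+\gamma_k$ has degree less than $J^k$, hence less than that of $x_jx_k$. So $\operatorname{gr}G$ is a quotient of a skew polynomial ring on $x_1,\dots,x_L$. Comparing dimensions in each weight shows that it equals this ring.

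By the Koszul resolution, $\dim\mathrm{Ext}^n_{\operatorname{gr}G}(\C,\C)_\alpha$ is the number of $n$-element subsets of $\Phi^+$ with sum $\alpha$. In weight $\alpha$ the normalized bar complex is finite-dimensional. Its filtration gives a spectral sequence from $\mathrm{Ext}^*_{\operatorname{gr}G}(\C,\C)_\alpha$ to $\mathrm{Ext}^*_G(\C,\C)_\alpha$.

Let $d(\alpha)=0$. By Kostant's result, the initial term is zero unless $\alpha=\varrho-w\varrho$, and in that case it is a line in degree $\ell(w)$. So the spectral sequence degenerates, and $HH^*$ in weight $\alpha$ has the same description. Connes' exact sequence now gives the stated result. \qed

\section{Appendix}

We check \eqref{pcr} for $\CM_\bullet(H,M)$, where $M$ is any coefficient. Write $\pi_n=\pi_{H^n\ot M}\colon\CM_{n+1}\to\CM_n$, so that $\tau_n=\pi_n\delta_{n+1}$. We claim that
\begin{equation}\label{extra}
\begin{gathered}
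\pi_n\delta_0=\id,\qquad \pi_n\delta_i=\delta_{i-1}\pi_{n-1}\quad(1\le i\le n),\\
\pi_n\pi_{n+1}=\pi_n\sigma_0,\qquad \pi_n\sigma_i=\sigma_{i-1}\pi_{n+1}\quad(1\le i\le n+1).
\end{gathered}
\end{equation}
The two equalities on the left follow from $\pi_W(u\ot W)=\id_W$ and the invariance of $\pi_n$. In the other two, $\delta_i$ and $\sigma_i$ are $H$-linear, so $\pi_n\delta_i$ and $\pi_n\sigma_i$ are invariant. Lemma \ref{inv}(c) then gives
\begin{align*}
\pi_n\delta_i&=\pi_n\delta_i\delta_0\pi_{n-1}=\pi_n\delta_0\delta_{i-1}\pi_{n-1}=\delta_{i-1}\pi_{n-1},\\
\pi_n\sigma_i&=\pi_n\sigma_i\delta_0\pi_{n+1}=\pi_n\delta_0\sigma_{i-1}\pi_{n+1}=\sigma_{i-1}\pi_{n+1}.
\end{align*}

\subsection{The relations involving cofaces}
For $0\le i\le n$ we have $\tau_n\delta_i=\pi_n\delta_{n+1}\delta_i=\pi_n\delta_i\delta_n$. By \eqref{extra}, this is $\delta_n$ if $i=0$, and $\delta_{i-1}\tau_{n-1}$ otherwise.

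\subsection{The relations involving codegeneracies}
For $1\le i\le n+1$, \eqref{extra} gives $\sigma_{i-1}\tau_{n+1}=\pi_n\sigma_i\delta_{n+2}$. If $i\le n$, this is $\pi_n\delta_{n+1}\sigma_i=\tau_n\sigma_i$. If $i=n+1$, we get $\sigma_n\tau_{n+1}=\pi_n$. Therefore
\[\sigma_n\tau_{n+1}^2=\pi_n\pi_{n+1}\delta_{n+2}=\pi_n\sigma_0\delta_{n+2}=\pi_n\delta_{n+1}\sigma_0=\tau_n\sigma_0 .\]

\end{document}
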